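\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[The critical window in a general host]{The critical window for cohomology in every complex of expansion at least one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahle and Pittel proved a Poisson law for the Betti number $\beta^{k-1}$ of a random subcomplex of the complete $k$-complex, and a hitting time theorem for $k=2$. We prove both statements, for every fixed $k$, in any host complex whose minimum degree tends to infinity and whose unnormalized cosystolic expansion is at least $1$. The host need not be regular, and its expansion need not grow with its degrees or its size. The results hold simultaneously for all coefficient groups satisfying the hypothesis, and they extend to integer homology. The constant $1$ is best possible in every dimension.
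\end{abstract}
\maketitle

\section{Introduction}

The connectivity of a random graph is decided by its isolated vertices. Erd\H{o}s and R\'enyi \cite{ER} showed that near the threshold these are the only components besides the giant, and that their number is asymptotically Poisson. Bollob\'as and Thomason \cite{BT} showed that the random graph process typically becomes $j$-connected at the step when its minimum degree reaches $j$. Linial and Meshulam \cite{LM} and Meshulam and Wallach \cite{MW} found the corresponding threshold for the cohomology of random complexes, and Kahle and Pittel \cite{KP} described its critical window.

In all these results the random object is sampled from a complete graph or a complete complex. Our goal is to replace the complete complex by a general one, and to find the least expansion that guarantees the same behavior.

\subsection{Topological preliminaries}
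Fix $k\ge1$, and let $X$ be a finite $k$-dimensional simplicial complex, the \emph{host}. We call its $k$-faces \emph{facets} and its $(k-1)$-faces \emph{ridges}. The \emph{degree} $d(\tau)$ of a ridge is the number of facets of $X$ containing it, and $D$ is the minimum degree. Two ridges are \emph{adjacent} if they lie in a common facet, which is then their union. We consider sequences of hosts with $D\to\infty$, and \emph{w.h.p.} means with probability tending to $1$ along the sequence.

All subcomplexes $Y\subseteq X$ contain the full $(k-1)$-skeleton of $X$. A ridge is \emph{isolated} in $Y$ if no facet of $Y$ contains it, and $I(Y)$ is the set of such ridges. The random complex $Y(X,p)$, where $0<p<1$, contains each facet independently with probability $p$. The process $\{Y(X,M)\}$ adds the facets one at a time in uniformly random order.

Let $A$ be an abelian group. A \emph{cochain} means an $A$-valued $(k-1)$-cochain. Its coboundary $\delta\phi$ is always computed in $X$, and $|\cdot|$ denotes the size of the support. Let $Z(Y;A)$ be the group of cochains whose coboundary vanishes on the facets of $Y$. Homology and cohomology are reduced. The restriction map $H^{k-1}(X;A)\to H^{k-1}(Y;A)$ is injective, and it is onto exactly when $Z(Y;A)=Z(X;A)$.

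A facet containing exactly one ridge of $\supp\phi$ belongs to $\supp\delta\phi$. Hence
\begin{equation}\label{basic}
|\delta\phi|\ \ge\sum_{\tau\in\supp\phi}\max\{0,\ d(\tau)-|\phi|+1\}.
\end{equation}

\subsection{The Kahle--Pittel theorem and its extensions}
\begin{theorem}[Kahle--Pittel \cite{KP}]\label{KP}
Let $X$ be the complete $k$-complex on $n$ vertices. If $p=(k\log n+c)/n$ with $c$ constant, then $\dim H^{k-1}(Y(X,p);\Z/2)$ is asymptotically Poisson with mean $e^{-c}/k!$. For $k=2$, w.h.p.\ $H^1(Y(X,M);\Z/2)$ first vanishes at the step when the last isolated ridge is covered.
\end{theorem}

Cooley, Del Giudice, Kang and Spr\"ussel \cite{CDKS} extended the second statement to all $k$. Integer homology was treated by Hoffman, Kahle and Paquette \cite{HKP} up to a constant factor, by \L uczak and Peled \cite{LP} for $k=2$, and then in general.

\begin{theorem}[Newman--Paquette \cite{NP}]\label{NP}
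Let $X$ be the complete $k$-complex on $n$ vertices, $k\ge2$. W.h.p.\ $H_{k-1}(Y(X,M);\Z)$ first vanishes at the step when the last isolated ridge is covered.
\end{theorem}

They also show that in the critical window this group is w.h.p.\ free, of rank equal to the number of isolated ridges.

\subsection{Notions of expansion and connectivity}
A cochain $\phi$ is \emph{reduced} if $|\phi|\le|\phi+z|$ for all $z\in Z(X;A)$. The \emph{expansion} of $X$ is
$$
h(X;A)=\min\{|\delta\phi|/|\phi| : \phi\ne0\text{ reduced}\}.
$$
This is the unnormalized cosystolic expansion. It equals the coboundary expansion when $H^{k-1}(X;A)=0$. For a connected graph and $A=\Z/2$ it is the edge-isoperimetric constant. For the complete complex on $n$ vertices it is at least $n/(k+1)$ \cite{MW}.

For general hosts with $N$ ridges, Dotterrer and Kahle \cite{DK} used coboundary expansion to bound the threshold for $\Z/2$-cohomology by $O(h^{-1}\log N)$. This bound is informative only when $h$ has order at least $\log N$. For $k=1$, Diskin and Geisler \cite{DG} proved a hitting time theorem for $j$-vertex-connectivity in $D$-regular graphs with $D\le N^{1-\Omega(1)}$. They assume that $h$ is bounded below and that sets of size $O(D\log N)$ expand almost perfectly.

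A \emph{$j$-deletion} of $Y$ is a subcomplex obtained by deleting fewer than $j$ facets. For the process $\{Y(X,M)\}$ put
\begin{align*}
M_j&=\min\{M:\text{every ridge lies in at least $j$ facets of }Y(X,M)\},\\
M_j(A)&=\min\{M: Z(Y';A)=Z(X;A)\text{ for all $j$-deletions $Y'$ of }Y(X,M)\}.
\end{align*}
Thus $M_1(A)$ is the step at which the cohomology of the process becomes that of the host. The times $M_j(A)$ correspond to $j$-edge-connectivity of graphs. An isolated ridge supports a new cocycle, so $M_j(A)\ge M_j$ for $A\neq0$.

\subsection{Main results}
Our first theorem describes the critical window.

\begin{theorem}\label{window}
Let $D\to\infty$, let $Y=Y(X,p)$, and suppose that $\lambda=\sum_\tau(1-p)^{d(\tau)}$ is bounded. Then w.h.p., for every abelian group $A$ with $h(X;A)\ge1$,
$$
H^{k-1}(Y;A)\cong H^{k-1}(X;A)\oplus A^{I(Y)}.
$$
If $h(X;\Q/\Z)\ge1$, then w.h.p.\ $H_{k-1}(Y;\Z)\cong H_{k-1}(X;\Z)\oplus\Z^{I(Y)}$. If $\lambda\to\lambda_0$ and $pD\to\infty$, then $|I(Y)|$ is asymptotically Poisson with mean $\lambda_0$.
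\end{theorem}

The condition $pD\to\infty$ says that no individual ridge is likely to be isolated. It is automatic when all degrees are within a constant factor of each other. The hitting time theorem needs no such condition.

\begin{theorem}\label{hit}
Fix $j\ge1$ and let $D\to\infty$. Then w.h.p.\ $M_j(A)=M_j$ for every abelian group $A\ne0$ with $h(X;A)\ge1$. If $h(X;\Q/\Z)\ge1$, then w.h.p.\ the map $H_{k-1}(Y(X,M);\Z)\to H_{k-1}(X;\Z)$ first becomes an isomorphism at $M=M_1$.
\end{theorem}

The constant $1$ cannot be lowered.

\begin{theorem}\label{sharp}
For every $k\ge1$ there are hosts with $D\to\infty$ and $\inf_Ah(X;A)\ge1-O(1/D)$ for which w.h.p.\ $M_1(A)>M_1$ for every $A\ne0$.
\end{theorem}

For the complete host, Theorems \ref{window} and \ref{hit} give Theorems \ref{KP} and \ref{NP}. With $A=\Z/2$ they also apply to the spherical buildings of finite groups with a $BN$-pair, as $D\to\infty$, since these have $h=\Omega(D)$ \cite{LMM}. Their main point, however, is that the expansion may be negligible compared with the degrees. The next application uses the exact constant.

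\begin{corollary}\label{dirac}
Obtain $X$ from the complete $k$-complex on $n$ vertices by deleting any family of facets, with at most $\frac n{k+1}-1$ of them through each ridge. Then $H^{k-1}(X;A)=0$ and $h(X;A)\ge1$ for all $A$. In particular, w.h.p.\ $H_{k-1}(Y(X,M);\Z)$ first vanishes when the last isolated ridge is covered. If $k+1$ divides $n$, then deleting up to $\frac n{k+1}$ facets through each ridge can already make $H_{k-1}(X;\Z)$ nonzero.
\end{corollary}

These results rest on a structure theorem that assumes no expansion at all. For $0<\gamma\le1$, call a nonzero reduced cochain $\phi$
\begin{itemize}
\item \emph{$\gamma$-thin} if $|\delta\phi|\le(1+\gamma)d(\tau)$ for every $\tau\in\supp\phi$;
\item \emph{$\gamma$-weak} if $|\delta\phi|<\gamma|\phi|$.
\end{itemize}
A nonzero cochain supported on one ridge is $\gamma$-thin. Put
$$
\pi_j(\tau)=\prob[\Bin(d(\tau),p)<j],\qquad\lambda_j=\sum_\tau\pi_j(\tau).
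$$

\begin{theorem}\label{gen}
Fix $j\ge1$, $L>0$ and $0<\gamma\le1$. Let $D\to\infty$ and $\lambda_j\le L$. Then w.h.p., for every abelian group $A$ and every $j$-deletion $Y'$ of $Y(X,p)$, the group $Z(Y';A)$ is generated by $Z(X;A)$ together with its $\gamma$-thin and $\gamma$-weak elements.
\end{theorem}

The proof does not enumerate cochains. It uses a random change of coordinates in which a cochain becomes very sparse, and a randomized search that locates a cocycle without learning its values. The coordinates come from a variant of the lexicographic Morse matching used in \cite{Ka}, and they extend the averaging over cones in \cite{MW}. Bounding a probability through the success of a randomized algorithm follows Karger \cite{Kar}. Exploring a cocycle along facets of the random complex appears in \cite{CDKS}. The use of rank drops and determinant bounds to handle many coefficient groups at once comes from \cite{HKP,NP}.

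Two questions are not settled here. Our proofs need $k$ to be fixed. Also, for hosts with $h<1$, Theorem \ref{gen} identifies generators of the cohomology but gives no limit law.

\section{Proof of Theorem \ref{gen}}

Put $Y=Y(X,p)$, $t=-\log(1-p)$ and $R=2k+1$. Since $e^{-td(\tau)}\le\pi_j(\tau)$,
\begin{equation}\label{kraft}
\sum_\tau e^{-td(\tau)}\le L .
\end{equation}
Call a ridge \emph{$K$-light} if $td(\tau)\le K$. By \eqref{kraft} there are at most $Le^K$ such ridges. If there is at least one, then $p\le t\le K/D$.

\medskip\noindent{\bf (1) A random change of coordinates.}
Give the vertices independent exponential labels $\xi_v$ of mean $1$. For a ridge $\tau$ put
$$
a(\tau)=\min\Bigl\{2t,\ \min_{v\in\tau}\xi_v\Bigr\},\qquad
w(\tau)=1+\Bigl\lfloor\log_2\frac{2t}{a(\tau)}\Bigr\rfloor\ge1 .
$$
For a set $S$ of ridges write $w(S)=\sum_{\tau\in S}w(\tau)$.

Among the $d(\tau)$ vertices that extend $\tau$ to a facet, let $u(\tau)$ be the one with the least label. Call $\tau$ \emph{paired} if $\xi_{u(\tau)}\le a(\tau)/2$, and \emph{free} otherwise. The \emph{parents} of a paired ridge $\tau$ are the other $k$ ridges of the facet $\tau\cup\{u(\tau)\}$. Each parent $\tau'$ contains $u(\tau)$, so $a(\tau')\le a(\tau)/2$. Fix orientations of all faces, and define
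$$
\hat\phi(\tau)=\begin{cases}\phi(\tau),&\tau\text{ free},\\ \delta\phi(\tau\cup\{u(\tau)\}),&\tau\text{ paired}.\end{cases}
$$
When the ridges are ordered by $a(\cdot)$, the map $\phi\mapsto\hat\phi$ is triangular with diagonal entries $\pm1$. Hence it is a bijection for every $A$.

We write $\phi[\alpha]$ for $\phi(\alpha)$ if $\alpha$ is a ridge, and for $\delta\phi(\alpha)$ if $\alpha$ is a facet.

\begin{lemma}\label{coord}
{\rm(a)} There are integers $c(\alpha,\rho)$, depending only on $X$, $t$ and the labels, such that for every ridge or facet $\alpha$ and every cochain $\phi$,
$$
\phi[\alpha]=\sum_\rho c(\alpha,\rho)\hat\phi(\rho),\qquad \sum_\rho|c(\alpha,\rho)|R^{-w(\rho)}\le1 .
$$
{\rm(b)} For every $\varepsilon>0$ there is $K_0=K_0(k,L,\varepsilon)$ such that, if $D\ge K_0$, every fixed cochain $\phi$ satisfies
$$
\E\,w(\supp\hat\phi)\le\varepsilon t\,(|\phi|+|\delta\phi|)+K_0 .
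$$
\end{lemma}

\begin{proof}
(a) For paired $\tau$, the value $\phi(\tau)$ is $\pm\hat\phi(\tau)$ plus a signed sum of the values of $\phi$ at the parents. Iterating, $\phi(\tau)$ is a signed sum of terms $\hat\phi(\rho)$, one for each path from $\tau$ to $\rho$ along parent links. There are at most $k^i$ paths of length $i$ from $\tau$, and their endpoints have $w(\rho)\ge i+1$. So for a ridge the second sum is at most $\sum_{i\ge0}k^iR^{-i-1}=1/(k+1)$. For a facet, add the expressions for its $k+1$ ridges with signs.

(b) Fix a ridge $\rho$, and let $d=d(\rho)$. For $i\ge1$ we have $\prob[w(\rho)>i]\le2kt2^{-i}$, so $\E w(\rho)\le1+2kt$.

Given $a(\rho)=a$, the ridge is free with probability $e^{-da/2}$. On $(0,2t)$ the density of $a(\rho)$ is at most $k$, and $w(\rho)\le2\sqrt{2t/a}$. Therefore
$$
\E\bigl[w(\rho)\mathbf 1_{\rho\text{ free}}\bigr]\le e^{-td}+2k\int_0^\infty\sqrt{2t/a}\;e^{-da/2}\,da\le e^{-td}+8k\sqrt{t/d}.
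$$
A free ridge lies in $\supp\hat\phi$ only if it lies in $\supp\phi$.

Let $b(\rho)$ be the number of facets of $\supp\delta\phi$ containing $\rho$. The vertex $u(\rho)$ is uniform among its $d$ possible values and is independent of $w(\rho)$. Hence
$$
\E\bigl[w(\rho)\mathbf 1_{\rho\text{ paired},\ \hat\phi(\rho)\ne0}\bigr]\le(1+2kt)\,b(\rho)/d .
$$

Now let $D\ge K$. If $K$-light ridges exist then $t\le1$, so together they contribute at most $RLe^K$. Every other ridge satisfies $\sqrt{t/d}\le t/\sqrt K$ and $(1+2kt)/d\le Rt/K$. Using \eqref{kraft} and $\sum_\rho b(\rho)=(k+1)|\delta\phi|$, we obtain
$$
\E\,w(\supp\hat\phi)\le RLe^K+L+\frac{8k}{\sqrt K}\,t|\phi|+\frac{R(k+1)}K\,t|\delta\phi| .
$$
It remains to take $K$ large in terms of $k$ and $\varepsilon$.
\end{proof}

\noindent{\bf (2) Searching for a cocycle.}
For real $B>0$, let $\mathcal E(B)$ be the following event. There are an abelian group $A$, a $j$-deletion $Y'$ of $Y$, and a reduced $\phi\in Z(Y';A)$ such that $b=|\delta\phi|$ lies in $[B,(1+\gamma/2)B]$ and
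\begin{itemize}
\item[(i)] $|\phi|\le b/\gamma$;
\item[(ii)] $\phi(\tau_0)\ne0$ for some ridge $\tau_0$ with $d(\tau_0)\le b/(1+\gamma)$;
\item[(iii)] $|\delta\phi-\delta\psi|\ge b$ for every $\psi\in Z(Y';A)$ with $|\delta\psi|<b$.
\end{itemize}

\begin{lemma}\label{search}
There is $K_1=K_1(k,j,L,\gamma)$ such that, if $D\ge K_1$, then $\prob[\mathcal E(B)]\le K_1e^{-\gamma tB/16}$ for all $B>0$.
\end{lemma}

\begin{proof}
Condition (ii) gives $d(\tau_0)\le(1-\gamma/4)B$. So we may assume $B\ge D\ge16j/\gamma$. Put
$$
z=\gamma/16,\qquad Q=R\,(4j+4)^{2R}z^{-2Rj},\qquad \varepsilon=\frac{\gamma^2}{128\log Q},
$$
and let $s=\lceil8\varepsilon tB/\gamma+2K_0\rceil$, with $K_0$ from Lemma \ref{coord}. We describe a randomized search, and bound its probability of success from above and from below. The search knows $X$ and these parameters. It learns about $Y$ only by inspecting facets, and it does not know $A$, $Y'$ or $\phi$.

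\smallskip\emph{The search.} First draw the labels. To \emph{sample from} a face $\alpha$ means to choose a ridge $\rho$ with probability $|c(\alpha,\rho)|R^{-w(\rho)}$, aborting with the remaining probability.

The state consists of a set $J$ of ridges and a list $C$ of ridges and facets. A ridge or facet $\alpha$ is \emph{open} if the vector $c(\alpha,\cdot)|_J$ is not an integer combination of the vectors $c(\beta,\cdot)|_J$, $\beta\in C$.

To start, choose a ridge $\tau$ with probability proportional to $e^{-td(\tau)}$, sample $\rho$ from $\tau$, and put $J=\{\rho\}$, $C=\emptyset$. Then perform at most $2Rs$ rounds of the following three steps.
\begin{enumerate}
\item[1.] Inspect the open facets in a fixed order, until $j$ of them have been found in $Y$ or none remain. Those found in $Y$ are \emph{candidates}.
\item[2.] Take one more candidate, a uniformly random open facet. If no facet is open, take a uniformly random open ridge instead, and abort if there is none. Choose $\alpha$ uniformly among the candidates.
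\item[3.] Toss a fair coin. On heads append $\alpha$ to $C$. On tails sample $\rho$ from $\alpha$ and add it to $J$.
\end{enumerate}
The search \emph{succeeds}, and stops, as soon as it has inspected at least $B-j$ distinct facets that are not in $Y$.

\smallskip\emph{Upper bound.} Each newly inspected facet is in $Y$ with probability $p$, independently of the past. Let $n_+$ and $n_-$ count the distinct inspected facets found present and absent. Since $zp+(1-p)^z\le1$, the quantity $z^{n_+}e^{(1-z)tn_-}$ is a supermartingale. We always have $n_+\le2Rsj$, and $(1-z)(B-j)\ge(1-\gamma/8)B$. Hence
\begin{equation}\label{upper}
\prob[\text{success}]\le z^{-2Rsj}e^{-(1-\gamma/8)tB}.
\end{equation}

\emph{Lower bound.} Fix $Y\in\mathcal E(B)$, with witnesses $A,Y',\phi,\tau_0$, and let $\Sigma=\supp\hat\phi$. By (i), $|\phi|+|\delta\phi|\le4B/\gamma$. By Lemma \ref{coord}(b) and Markov's inequality, $w(\Sigma)\le s$ with probability at least $1/2$. Fix such labels.

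Call a state \emph{sound} if $\emptyset\ne J\subseteq\Sigma$ and every $\beta\in C$ satisfies
$$
\phi[\beta]=0,\qquad c(\beta,\rho)=0\quad\text{for all }\rho\in\Sigma\setminus J .
$$
Since $\phi(\tau_0)\ne0$, there is $\rho_0\in\Sigma$ with $c(\tau_0,\rho_0)\ne0$. By \eqref{kraft}, the search starts in the sound state $(\{\rho_0\},\emptyset)$ with probability at least $L^{-1}e^{-td(\tau_0)}R^{-w(\rho_0)}$.

Given a sound state, let $\psi$ be the cochain with $\hat\psi=\hat\phi$ on $J$ and $\hat\psi=0$ elsewhere. Then $\psi\ne0$, and $\psi[\beta]=\phi[\beta]=0$ for $\beta\in C$. Consequently every face $\alpha$ with $\psi[\alpha]\ne0$ is open.

Call an open face $\alpha$ \emph{useful} unless $\phi[\alpha]=\psi[\alpha]\ne0$. A useful face allows a \emph{right move} in step 3, which keeps the state sound:
\begin{itemize}
\item If $c(\alpha,\rho)\ne0$ for some $\rho\in\Sigma\setminus J$, add one such $\rho$ to $J$. This move has probability at least $\frac12R^{-w(\rho)}$.
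\item Otherwise $\phi[\alpha]=\psi[\alpha]$, so both are zero. Append $\alpha$ to $C$. This move has probability $\frac12$.
\end{itemize}

We claim that in a sound state, either the search succeeds in step 1, or step 2 chooses a useful face with probability at least $1/(2j+2)$. We use an elementary fact about $A$-valued functions $f,g$:
\begin{equation}\label{half}
|f-g|\ge|f|\quad\Longrightarrow\quad\#\{f=g\ne0\}\le|g|/2 .
\end{equation}
It follows from the identity $|f-g|=|f|-\#\{f=g\ne0\}+\#\{f=0\ne g\}$. Suppose the search does not succeed in step 1. There are three cases.

If some open facet lies in $Y'$, then so does one of the candidates from step 1, because fewer than $j$ facets were deleted. This candidate is useful, since $\delta\phi$ vanishes on it.

If there are open facets but none lies in $Y'$, then $\psi\in Z(Y';A)$. Fewer than $j$ open facets lie in $Y$, so all open facets were inspected. As the search has not succeeded, there are fewer than $B$ of them, and so $|\delta\psi|<b$. By (iii) and \eqref{half}, at least half of the open facets are useful.

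If no facet is open, then $\psi\in Z(X;A)$. As $\phi$ is reduced, $|\phi-\psi|\ge|\phi|$. Open ridges exist because $\psi\ne0$, and by \eqref{half} at least half of them are useful.

There are at most $j+1$ candidates, so the claim follows.

Next we bound the number of right moves. Each face appended to $C$ strictly enlarges the lattice in $\Z^\Sigma$ generated by the vectors $c(\beta,\cdot)|_\Sigma$, $\beta\in C$. Rescale coordinate $\rho$ by $R^{-w(\rho)}$. By Lemma \ref{coord}(a), every generator then has Euclidean length at most $1$. Consider the covolume of the lattice in its real span, which is initially $1$. A step that raises the rank does not increase it, and every other step at least halves it. The covolume is always at least $R^{-w(\Sigma)}$, by the Cauchy--Binet formula, because before rescaling a basis has a nonzero integer maximal minor. Thus $|C|\le|\Sigma|+s\log_2R$, and
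$$
|J|+|C|\le2s+s\log_2R\le2Rs .
$$

The quantity $|J|+|C|$ starts at $1$ and grows by one with each right move. So $2Rs$ right moves are impossible, and a search that keeps making right moves succeeds. Each ridge of $\Sigma$ is added to $J$ at most once. Multiplying the conditional probabilities round by round gives
$$
\prob[\text{success}\mid Y]\ge\frac1{2L}\,e^{-(1-\gamma/4)tB}\,R^{-s}\,(4j+4)^{-2Rs}
\qquad(Y\in\mathcal E(B)).
$$
Comparison with \eqref{upper} yields $\prob[\mathcal E(B)]\le2LQ^se^{-\gamma tB/8}$. By the choice of $\varepsilon$, we have $Q^s\le Q^{2K_0+1}e^{\gamma tB/16}$, which proves the lemma.
\end{proof}

\noindent{\bf (3) Completion of the proof.}
Suppose that the conclusion of Theorem \ref{gen} fails for $A$ and $Y'$. Let $W$ be the subgroup of $Z(Y';A)$ generated as in the statement. Choose $\phi\in Z(Y';A)\setminus W$ with $b=|\delta\phi|$ least. Adding an element of $Z(X;A)$, we may assume that $\phi$ is reduced.

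The cochain $\phi$ is neither $\gamma$-weak nor $\gamma$-thin, so (i) and (ii) hold. If $\psi\in Z(Y';A)$ and $|\delta\psi|<b$, then $\psi\in W$ and so $\phi-\psi\notin W$. This gives (iii).

Fix a large $K$. If $tb\ge K$, then $\mathcal E(B)$ occurs for some $B=(1+\gamma/2)^iK/t$ with $i\ge0$. By Lemma \ref{search} this has probability at most
\begin{equation}\label{tail}
K_1\sum_{i\ge0}\exp\bigl(-\gamma K(1+\gamma/2)^i/16\bigr).
\end{equation}

Suppose instead that $tb<K$. By \eqref{basic} and (i), every $\tau\in\supp\phi$ has $d(\tau)\le b+|\phi|\le2b/\gamma$. So $\tau$ is $K'$-light, where $K'=2K/\gamma$. The probability that some facet of $Y$ contains two $K'$-light ridges is at most $(Le^{K'})^2K'/D=o(1)$. If no facet does, then every ridge of $\supp\phi$ is isolated in $Y'$, because $\phi\in Z(Y';A)$. Then $\phi$ is a sum of cocycles supported on single ridges, contrary to $\phi\notin W$.

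Hence the failure probability is at most \eqref{tail} plus $o(1)$. Since \eqref{tail} tends to $0$ as $K\to\infty$, the theorem follows.\qed

\section{Proof of Theorem \ref{window}}

Put $\gamma=1/(100k)$, and let $D$ be large in terms of $k$. When $h(X;A)\ge1$ there are no $\gamma$-weak cochains, so only the thin ones have to be understood.

Let $\nu$ be a $(k-2)$-face, taken to be empty if $k=1$. Its link $G_\nu$ is the graph with a vertex $x$ for each ridge $\nu x$ and an edge $xy$ for each facet $\nu xy$. We identify the edges with these facets. Let $U$ be a set of $m$ vertices of $G_\nu$ whose edge boundary has size $b$. Call $x\in U$ an \emph{anchor} if $d(\nu x)\le b$ and $x$ has at most $\gamma m$ neighbors outside $U$. Call $(\nu,U)$ a \emph{cluster} if
\begin{itemize}
\item[(a)] $m\le b\le(1+\gamma)d(\nu x)$ for every $x\in U$;
\item[(b)] every vertex $y$ of $G_\nu$ has at least $d(\nu y)/2-\gamma m$ neighbors on its own side of the cut defined by $U$;
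\item[(c)] $U$ has at least $D/3$ anchors.
\end{itemize}
This notion does not involve a coefficient group.

\medskip\noindent{\bf (1) Thin cochains come from clusters.}

\begin{lemma}\label{thin}
If $h(X;A)\ge1$ and $\phi$ is $\gamma$-thin with $|\phi|\ge2$, then $\supp\delta\phi$ is the edge boundary of a cluster.
\end{lemma}

\begin{proof}
Let $S=\supp\phi$, $m=|S|$, $b=|\delta\phi|$ and $d_0=\min_{\tau\in S}d(\tau)$. If $m\le d_0-1$, then \eqref{basic} gives $b\ge m(d_0-m+1)\ge2(d_0-1)$, contrary to thinness. Therefore
\begin{equation}\label{sizes}
D\le d_0\le m\le b\le(1+\gamma)d_0 .
\end{equation}
In particular every $\tau\in S$ has $d(\tau)\ge(1-\gamma)m$.

Say that a facet $\sigma$ containing a ridge $\rho$ \emph{votes} for the unique value of $\phi(\rho)$ that would make $\delta\phi(\sigma)=0$, the other values being kept. Changing $\phi$ at $\rho$ gives a cochain at distance at least $m-1$ from $Z(X;A)$. Since $h\ge1$, its coboundary has size at least $m-1\ge b-2\gamma m$. Thus:
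\begin{itemize}
\item[(V)] At any ridge, no value gets more than $2\gamma m$ votes in excess of those for the actual value.
\end{itemize}

Call $\tau\in S$ \emph{regular} if it lies in at most $\gamma m$ facets of $\supp\delta\phi$. At most $r=2(k+1)/\gamma$ members of $S$ are irregular. A regular ridge lies in at least $(1-2\gamma)m$ facets on which $\delta\phi=0$, and each of them contains another member of $S$. So it is adjacent to at least $(1-2\gamma)m$ members of $S$.

Fix one regular ridge. Among its $k$ faces of dimension $k-2$, some face $\nu$ lies in at least $(1-2\gamma)m/k>2\gamma m+2$ members of $S$. A ridge $\rho\not\supseteq\nu$ lies in at most one facet containing $\nu$, namely $\rho\cup\nu$. So it is adjacent to at most two ridges containing $\nu$, and hence to fewer than $(1-2\gamma)m$ members of $S$. It follows that every regular ridge contains $\nu$.

Orient the ridges $\nu x$ with $\nu$ first. Let $\nu x$ be regular. At least $(1-2\gamma)m-r>m/2$ facets through it have $\delta\phi=0$ and contain no irregular member of $S$. Each has the form $\nu xy$ with $\nu y$ regular and $\phi(\nu y)=\phi(\nu x)$. Hence $\phi$ takes a single value $g\ne0$ on all regular ridges.

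Let $\rho\in S$ be irregular. Discard the facets through $\rho$ that contain another irregular member of $S$. If $\rho\not\supseteq\nu$, also discard the possible facet $\rho\cup\nu$. At most $r+1$ facets are discarded. The others all vote for $0$ if $\rho\not\supseteq\nu$, and for $0$ or $g$ if $\rho\supseteq\nu$. So unless $\rho\supseteq\nu$ and $\phi(\rho)=g$, the actual value gets at most $r+1$ votes while another value gets at least $m/3$. This would contradict (V).

We conclude that $S=\{\nu x:x\in U\}$ for some set $U$, and that $\phi=g$ on $S$. So $\supp\delta\phi$ is the edge boundary of $U$. Property (a) follows from \eqref{sizes}, and (b) is (V) at the ridge $\nu y$.

By \eqref{basic}, the number of $x\in U$ with $d(\nu x)>b$ is at most $b/(b-m+2)$. This is at most $m/2$, since $(m-2)(b-m)\ge0$. So $U$ has at least $m/2-r\ge D/3$ anchors, which is (c).
\end{proof}

\noindent{\bf (2) Clusters are rare.}

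\begin{lemma}\label{count}
Given $\nu$ and $x$, at most $64$ clusters $(\nu,U)$ have $x$ as an anchor.
\end{lemma}

\begin{proof}
Let $d=d(\nu x)$, and let $\Gamma$ be the neighborhood of $x$ in $G_\nu$. For each such cluster, (a) gives $m\le b\le(1+\gamma)d$. Since $d\le b$, it also gives $d(\nu y)\ge(1-\gamma)d$ for all $y\in U$. Moreover $|\Gamma\setminus U|\le2\gamma d$, and so $|U\setminus\Gamma|\le3\gamma d$.

Fix one such set $U^*$, and let $U$ be another. Then $|U\triangle U^*|\le10\gamma d$. Let $y\in U\triangle U^*$. By (b), $y$ has at least $(1-\gamma)d/2-2\gamma d$ neighbors on its own side of the cut defined by $U$. Those outside $U\triangle U^*$ are separated from $y$ by the cut defined by $U^*$. Hence $y$ meets at least $(\frac12-13\gamma)d\ge d/3$ boundary edges of $U^*$.

There are at most $(1+\gamma)d$ such edges, so at most six vertices have this property. The set $U\triangle U^*$ is a subset of these six.
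\end{proof}

\begin{proposition}\label{structure}
Fix $j$ and $L$. Let $D\to\infty$ and $\lambda_j\le L$. Then w.h.p., for every $A$ with $h(X;A)\ge1$ and every $j$-deletion $Y'$ of $Y(X,p)$,
$$
Z(Y';A)=Z(X;A)+A^{I(Y')},
$$
where $A^{I(Y')}$ is the group of cochains supported on $I(Y')$.
\end{proposition}

\begin{proof}
Say that a cluster \emph{survives} if fewer than $j$ of its $b$ boundary facets lie in $Y(X,p)$. This has probability at most $\pi_j(\nu x)$ for each anchor $x$, since $d(\nu x)\le b$. Average this bound over the anchors. Each ridge can be written as $\nu x$ in $k$ ways, so by Lemma \ref{count} the expected number of surviving clusters is at most
$$
\frac3D\cdot64k\sum_\tau\pi_j(\tau)\le\frac{192kL}D\to0 .
$$
If no cluster survives, Lemma \ref{thin} shows that every $\gamma$-thin element of $Z(Y';A)$ is supported on one ridge. That ridge must be isolated in $Y'$. Now apply Theorem \ref{gen}.
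\end{proof}

\noindent{\bf (3) Homology and the Poisson law.}
Apply Proposition \ref{structure} with $j=1$. Since $\E|I(Y)|=\lambda$ is bounded, w.h.p.\ $|I(Y)|\le D$. Then \eqref{basic} shows that $Z(X;A)\cap A^{I(Y)}=0$. Dividing by the coboundaries proves the first assertion of Theorem \ref{window}.

Next consider the map
$$
H_{k-1}(Y;\Z)\to H_{k-1}(X;\Z)\oplus\Z^{I(Y)}
$$
whose first component is induced by inclusion and whose second records the coefficients of the isolated ridges. Applying $\operatorname{Hom}(-,\Q/\Z)$ gives the isomorphism just obtained for $A=\Q/\Z$. This functor is exact and kills no nonzero group, so the map itself is an isomorphism.

For the last assertion, and for later use, let $I_j$ be the set of ridges lying in fewer than $j$ facets of $Y$. Put $\theta_\tau=\prob[\Bin(d(\tau)-1,p)=j-1]$. The indicators of $\tau\in I_j$ and $\tau'\in I_j$ are independent for distinct nonadjacent ridges. For adjacent ridges their covariance is $p(1-p)\theta_\tau\theta_{\tau'}$. Each $\tau$ is adjacent to $kd(\tau)$ ridges, and
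$$
(1-p)\theta_\tau\le\pi_j(\tau),\qquad d(\tau)p\,\theta_\tau=j\,\prob[\Bin(d(\tau),p)=j].
$$
Using $\theta_\tau\theta_{\tau'}\le(\theta_\tau^2+\theta_{\tau'}^2)/2$, we get
\begin{equation}\label{var}
\Var|I_j|\le\lambda_j+kj\lambda_j\max_\tau\prob[\Bin(d(\tau),p)=j].
\end{equation}

We use the following bound from \cite[Chapter 2]{BHJ}. Let $V$ be a sum of indicators with means $q_i$, all increasing functions of the same independent random variables. Then the total variation distance from $V$ to the Poisson law of mean $\E V$ is at most $\Var V-\E V+2\sum q_i^2$.

This applies to $|I(Y)|=|I_1|$, with the absences of facets as the independent variables. If $pD\to\infty$, then the maximum in \eqref{var} tends to $0$, and $\sum q_i^2\le\lambda(1-p)^D\to0$. This completes the proof.\qed

\section{Proof of Theorem \ref{hit}}

Give the facets independent arrival times, uniform on $[0,1]$. Their order defines the process, and the facets arriving by time $p$ form $Y=Y(X,p)$.

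Fix a large $L$. As $p$ goes from $0$ to $1$, $\lambda_j$ decreases continuously from the number of ridges to $0$. So for large $D$ we can choose $p$ with $\lambda_j=L$. By \eqref{var} and Chebyshev's inequality,
\begin{equation}\label{few}
1\le|I_j|\le2L
\end{equation}
with probability at least $1-(1+kj)/L$.

Call an ordered pair of distinct ridges $\rho,\rho'\in I_j$ \emph{bad} if $\sigma=\rho\cup\rho'$ is one of the first $j$ facets through $\rho$ to arrive. For given adjacent $\rho,\rho'$, symmetry among the facets through $\rho$ gives
$$
\prob[\sigma\in Y,\ \rho\in I_j]\le j\pi_j(\rho)/D .
$$
Conditionally on this event, $\rho'\in I_j$ has probability at most $\pi_j(\rho')$. So the expected number of bad pairs with $\sigma\in Y$ is at most $jL^2/D$.

Now condition on a complex $Y$ satisfying \eqref{few}. The remaining facets through a ridge of $I_j$ arrive in uniformly random order. So the expected number of bad pairs with $\sigma\notin Y$ is at most $4L^2j/(D-j)$.

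Thus, with probability at least $1-(1+kj)/L-o(1)$, the bound \eqref{few} holds, there are no bad pairs, and the conclusion of Proposition \ref{structure} holds. Assume all this. The complex $Y^*=Y(X,M_j)$ contains $Y$, because $I_j\ne\emptyset$. It also contains the first $j$ facets through every ridge.

Let $Y''$ be a $j$-deletion of $Y^*$, let $h(X;A)\ge1$, and let $\phi\in Z(Y'';A)$. Then $Y'=Y\cap Y''$ is a $j$-deletion of $Y$, and $I(Y')\subseteq I_j$. By Proposition \ref{structure}, $\phi=z+\psi$ with $z\in Z(X;A)$ and $\psi$ supported on $I_j$.

For each $\rho\in I_j$, one of its first $j$ facets belongs to $Y''$, and this facet contains no other ridge of $I_j$. Since $\delta\psi$ vanishes on it, $\psi(\rho)=0$. Hence $\phi\in Z(X;A)$, and $M_j(A)=M_j$.

As $L$ was arbitrary, the first assertion follows. The second is its case $j=1$, $A=\Q/\Z$, by the duality used in Section 3.\qed

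\section{Proofs of Theorem \ref{sharp} and Corollary \ref{dirac}}

Both proofs use coning. Suppose that $X$ has a complete $(k-1)$-skeleton, and let $v$ be a vertex. By adding a coboundary we can make any cochain $\phi$ vanish on all ridges containing $v$. After that, $\phi(\tau)=\pm\delta\phi(\tau v)$ whenever $\tau v$ is a facet.

\medskip\noindent{\bf (1) Proof of Theorem \ref{sharp}.}
Take disjoint sets $\nu,V_1,V_2$ with $|\nu|=k-1$ and $|V_1|=|V_2|=n$, where $n$ is large. Start with the complete $k$-complex on their union. Delete all facets $\nu xy$ with $x\in V_1$ and $y\in V_2$, except for those corresponding to a matching of size $n-2$. Call the result $X_0$. Its minimum degree is $n-1$.

Let $\phi$ be a cochain that is not a coboundary, and put $b=|\delta\phi|$. Cone at a vertex $v\in V_2$ lying in at most $(k+1)b/n$ facets of $\supp\delta\phi$. The support of $\phi$ then consists of some ridges $\nu x$ with $x\in V_1$, and $e\le(k+1)b/n$ other ridges.

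We claim that $b\ge n-k-1$. We may assume $b<n$, so that $e\le k$. Suppose first that $e\ge1$, and let $\tau$ be one of the other ridges. At most one facet through $\tau$ contains a ridge $\nu x$ with $x\in V_1$, and at most $k-1$ contain another of the $e$ ridges. So $b\ge n-1-k$. Suppose next that $e=0$. If $x\mapsto\phi(\nu x)$ is nonconstant on $V_1$, then $b\ge n-1$. If it is constant, then $b=n-2$. This proves the claim.

It follows that $H^{k-1}(X_0;A)=0$, and that
$$
\frac{|\phi|}b\le\frac n{n-k-1}+\frac{k+1}n .
$$
Hence $h(X_0;A)\ge1-O(1/n)$, uniformly in $A$.

Let $X$ be the disjoint union of $T$ copies of $X_0$. It has the same minimum degree and satisfies the same bound on $h$. Put $1-p=T^{-1/(n-3/2)}$, and let $T\to\infty$ with $n$ fixed. The expected number of isolated ridges is $O(T(1-p)^{n-1})\to0$.

On the other hand, each copy independently loses all $n-2$ matching facets with probability $(1-p)^{n-2}$, and $T(1-p)^{n-2}\to\infty$. In such a copy, a cochain equal to a nonzero constant on $\{\nu x:x\in V_1\}$ and zero elsewhere lies in $Z(Y;A)\setminus Z(X;A)$. So $M_1(A)>M_1$ for all $A\ne0$, with probability tending to $1$. Now let $n\to\infty$, taking $T=T(n)$ large enough.\qed

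\medskip\noindent{\bf (2) Proof of Corollary \ref{dirac}.}
Let $\phi$ be a cochain, and let $b_0$ be the size of its coboundary in the complete complex. As in \cite{MW}, cone at a vertex lying in at most $(k+1)b_0/n$ facets of that coboundary. The new cochain satisfies $b_0\ge n|\phi|/(k+1)$. At most $(\frac n{k+1}-1)|\phi|$ deleted facets contain a ridge of $\supp\phi$. Therefore $|\delta\phi|\ge|\phi|$ in $X$.

This proves $H^{k-1}(X;A)=0$ and $h(X;A)\ge1$. Taking $A=\Q/\Z$ gives $H_{k-1}(X;\Z)=0$. Since $D\to\infty$, Theorem \ref{hit} applies.

For the last statement, split the vertices into $k+1$ equal classes and delete all facets that meet every class. Each ridge lies in at most $n/(k+1)$ of them. The remaining complex retracts onto the boundary of a deleted facet, by sending each vertex to the vertex of that facet in the same class. So its $(k-1)$st homology is nonzero.\qed

\begin{thebibliography}{99}
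\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson, \emph{Poisson Approximation}, Oxford University Press, 1992.
\bibitem{BT} B. Bollob\'as and A. Thomason, Random graphs of small order, \emph{Ann. Discrete Math.} 28 (1985), 47--97.
\bibitem{CDKS} O. Cooley, N. Del Giudice, M. Kang and P. Spr\"ussel, Vanishing of cohomology groups of random simplicial complexes, arXiv:1806.04566.
\bibitem{DG} S. Diskin and A. Geisler, Minimum degree $k$ and $k$-connectedness usually arrive together, arXiv:2409.14398.
\bibitem{DK} D. Dotterrer and M. Kahle, Coboundary expanders, arXiv:1012.5316.
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On random graphs I, \emph{Publ. Math. Debrecen} 6 (1959), 290--297.
\bibitem{HKP} C. Hoffman, M. Kahle and E. Paquette, The threshold for integer homology in random $d$-complexes, arXiv:1308.6232.
\bibitem{Ka} M. Kahle, Random geometric complexes, arXiv:0910.1649.
\bibitem{KP} M. Kahle and B. Pittel, Inside the critical window for cohomology of random $k$-complexes, arXiv:1301.1324.
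\bibitem{Kar} D. R. Karger, Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm, \emph{Proc. 4th ACM--SIAM Symposium on Discrete Algorithms} (1993), 21--30.
\bibitem{LM} N. Linial and R. Meshulam, Homological connectivity of random 2-complexes, \emph{Combinatorica} 26 (2006), 475--487.
\bibitem{LMM} A. Lubotzky, R. Meshulam and S. Mozes, Expansion of building-like complexes, arXiv:1407.6303.
\bibitem{LP} T. \L uczak and Y. Peled, Integral homology of random simplicial complexes, \emph{Discrete Comput. Geom.} 59 (2018), 131--142.
\bibitem{MW} R. Meshulam and N. Wallach, Homological connectivity of random $k$-dimensional complexes, \emph{Random Structures Algorithms} 34 (2009), 408--417.
\bibitem{NP} A. Newman and E. Paquette, The integer homology threshold in $Y_d(n,p)$, arXiv:1808.10647.
\end{thebibliography}
\end{document}
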